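\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbf C}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\Z}{\mathbf Z}
\newcommand{\LL}{\mathbf L}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\title{Thick points of the Gaussian free field on every $C^1$ curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu, Miller and Peres proved that the set $T(a;U)$ of $a$-thick points of the planar Gaussian free field has dimension $2-a$ and infinite Hausdorff-$(2-a)$ measure when $0<a\le 2$. We extend this, outside a single null set, to all $C^1$ images of an Ahlfors regular set of dimension $s$. Each image meets $T(a;U)$ in a set of infinite $(s-a)$-dimensional measure for every $0<a\le s$. We also find the largest possible dimension of the intersection, which exceeds $s-a$ once $\sqrt a>\sqrt2-\sqrt{2-s}$. In particular, every $C^1$ curve contains $1$-thick points, and the dimension is $1-a$ on all $C^1$ curves exactly when $a\le 3-2\sqrt2$. The excess disappears if the derivative is H\"older continuous, but not under any subpolynomial modulus of continuity. The lower bound fails for Lipschitz graphs, and some rectifiable curves miss $T(a;U)$ for all $a>0$. For $C^\infty$ maps, the dimension formula holds for arbitrary Borel sets.
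\end{abstract}

\section{Introduction}

Fix a bounded, smoothly bounded domain $U\subseteq\C$. Let $F$ be the zero-boundary Gaussian free field (GFF) on $U$, normalized so that its covariance has the singularity $\frac1{2\pi}\log\frac1{|z-w|}$. A point $z\in U$ is called \emph{$a$-thick} if
\begin{equation}\label{def}
\lim_{r\to0}\frac1{\pi r^2\log 1/r}\int_{D(z,r)}F(x)\,dx=\sqrt{\frac a\pi},
\end{equation}
where $D(z,r)$ is the open disk with center $z$ and radius $r$. We write $T(a;U)$ for the set of these points and $\nu_\alpha$ for the Hausdorff-$\alpha$ measure. Hu, Miller and Peres \cite{HMP} showed that for each $0<a\le2$, almost surely $\dim_HT(a;U)=2-a$ and $\nu_{2-a}(T(a;U))=\infty$. They also showed that $T(0;U)$ has full area and that $T(a;U)$ is empty for $a>2$. Gwynne, Holden and Miller \cite[Theorem 4.1]{GHM} extended the dimension formula: for a fixed Borel set $E\subseteq U$ and a fixed $a\le\dim_HE$, almost surely
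\begin{equation}\label{ghm}
\dim_H(T(a;U)\cap E)=\dim_HE-a .
\end{equation}

The null set in \eqref{ghm} depends on $E$. Our aim is to find out what remains true when the set may be deformed after the field has been sampled. For $0<s\le2$, a compact set $E\subseteq\C$ is \emph{$s$-regular} if it is the support of a nonzero measure $\mu$ with
\[
C_E^{-1}r^s\le\mu(D(x,r))\le C_Er^s\qquad\text{for }x\in E,\ 0<r\le1 .
\]
Squares, segments and self-similar sets with the open set condition are examples. An \emph{embedding} of a set $E$ is a $C^1$ diffeomorphism from an open neighborhood of $E$ onto an open subset of $U$. Put
\[
\theta_s=\sqrt2-\sqrt{2-s},\qquad
f_s(a)=\begin{cases}s-a,&0\le a\le\theta_s^2,\\ 2\theta_s(\sqrt2-\sqrt a),&\theta_s^2\le a\le2.\end{cases}
\]
We give the empty set dimension $0$.

\begin{theorem}\label{main}
Let $E$ be $s$-regular. Almost surely, every embedding $\ph$ of $E$ has the following properties.
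\begin{enumerate}
\item[(i)] $\nu_{s-a}(T(a;U)\cap\ph(E))=\infty$ for all $0<a\le s$, and $\nu_s(\ph(E)\setminus T(0;U))=0$.
\item[(ii)] $(s-a)_+\le\dim_H(T(a;U)\cap\ph(E))\le f_s(a)$ for all $0\le a\le2$. The intersection is empty for $a>2$.
\item[(iii)] If $\nabla\ph$ is H\"older continuous, then $\dim_H(T(a;U)\cap\ph(E))=(s-a)_+$ for all $a\ge0$.
\end{enumerate}
\end{theorem}

Since $f_2(a)=2-a$, the main theorem of \cite{HMP} is contained in the case where $E$ is a square. For $s<2$ the two bounds in (ii) differ when $\theta_s^2<a<2$. The lower one is attained, by (iii). Our next result shows that the upper one is attained too, and that the H\"older condition in (iii) is sharp.

\begin{theorem}\label{sharp}
Let $E\subseteq U$ be $s$-regular with $s<2$. Let $\omega$ be a concave increasing modulus of continuity with $\log\omega(r)/\log r\to0$ as $r\to0$. Almost surely there is an embedding $\ph$ with $|\nabla\ph(x)-\nabla\ph(y)|\le\omega(|x-y|)$ such that, for all $0\le a\le2$, the set $T(a;U)\cap\ph(E)$ is nonempty and has dimension $f_s(a)$.
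\end{theorem}

A $C^1$ arc, always assumed to have nonvanishing velocity, is a finite union of embedded unit segments. A rectifiable curve is covered by countably many $C^1$ arcs, up to a set of length zero. This gives the following.

\begin{corollary}
Almost surely, every $C^1$ arc $\Gamma\subseteq U$ satisfies $\nu_{1-a}(T(a;U)\cap\Gamma)=\infty$ for all $0<a\le1$, and
\[
\max_\Gamma\ \dim_H(T(a;U)\cap\Gamma)=
\begin{cases}1-a,&0\le a\le3-2\sqrt2,\\ 2(\sqrt2-1)(\sqrt2-\sqrt a),&3-2\sqrt2\le a\le2.\end{cases}
\]
Moreover, $\nu_1$-almost every point of every rectifiable curve in $U$ is $0$-thick.
\end{corollary}

Thus $T(1;U)$, which has dimension one, meets every $C^1$ arc. This is false for slightly rougher curves.

\begin{theorem}\label{rough}
\textup{(i)} For every $\delta>0$ there is $c>0$ such that almost surely $U$ contains the graph of a $\delta$-Lipschitz function, over a nondegenerate interval, that misses $T(a;U)$ for all $a>1-c$.

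\textup{(ii)} Almost surely, for all $\eta>0$ and all $z,w\in T(0;U)$ with $[z,w]\subseteq U$, some curve in $U$ of length at most $|z-w|+\eta$ joins $z$ to $w$ and misses $T(a;U)$ for all $a>0$.
\end{theorem}

We do not know whether a Lipschitz graph can miss $T(a;U)$ for all $a>0$. Finally, for smooth maps we need no regularity of the set.

\begin{theorem}\label{borel}
Let $E\subseteq\C$ be a Borel set and $s=\dim_HE$. Almost surely,
\[
\dim_H(T(a;U)\cap\ph(E))=(s-a)_+
\]
for all $C^\infty$ embeddings $\ph$ of $E$ and all $a\ge0$. If $\nu_s(E)>0$, then also $\nu_{s-a}(T(a;U)\cap\ph(E))=\infty$ for all such $\ph$ and all $0<a\le s$.
\end{theorem}

The study of thick points goes back to Kahane's multiplicative chaos \cite{Kah,RV}. Intersection theorems valid for a whole family of sets were proved for fractal percolation and lines by Rams and Simon \cite{RS}. Shmerkin and Suomala \cite{SS} treated a large class of random sets, with families such as algebraic curves and self-similar sets. For the GFF, the closest work we know is that of Falconer and Jin \cite{FJ}. They construct the chaos with small parameter $\gamma=\sqrt{2a}$ simultaneously on finite-dimensional families; for the family of lines they need $\gamma<0.284\ldots$. They also observe that the projections of the Liouville measure cannot have continuous densities when $\gamma>2-\sqrt2$. This is the same threshold as our $a=3-2\sqrt2$. Theorem \ref{rough}(ii) should be compared with the theorem of Aru, Papon and Powell \cite{APP} that $T(a;U)$ is totally disconnected for $a>0$. For the unrectifiability of fractal percolation, see \cite{BJ}.

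We take from \cite{SS} the method of playing concentration against the entropy of the family, and use it for Theorems \ref{main}(iii) and \ref{borel}. It does not apply directly to $C^1$ curves, which have too much entropy. Indeed, a $C^1$ curve can move each of its small pieces onto a spot of maximal thickness. Alternating such moves with periods of ordinary branching produces the graph of $f_s$: in the variable $v=\sqrt a$, its second part is the tangent from $(\sqrt2,0)$ to the parabola $s-v^2$.

The rest of the article is arranged as follows. In Section \ref{sec:gff} we split the GFF into independent layers with finite range of dependence. Section \ref{sec:dim} contains the proofs of Theorems \ref{main} and \ref{borel}. The upper bound comes from a recursion for an $L^p$ norm of a partition function maximized over all maps, with $p$ tuned to the thickest points of the plane. For the lower bound we build trees of thick points that survive every small perturbation, by a recursion of the kind used by Chayes, Chayes and Durrett \cite{CCD}. We reach the endpoint $a=s$ and infinite measure by letting the thickness tend slowly to its target, as Attia and Barral \cite{AB} do for branching random walks. Section \ref{sec:exc} constructs the examples of Theorems \ref{sharp} and \ref{rough}. Three lemmas that do not involve the field are proved in the appendices.

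We end with some notation. Let $\LL_n=2^{-n}\Z^2$. A \emph{square of level $n$} is a half-open dyadic square $Q$ of side $2^{-n}$, and $c_Q\in\LL_n$ is its lower left corner. We write $|\mu|$ for the total mass of a measure and $|P|$ for the cardinality of a finite set. The constants $c,C>0$ may change from line to line. In almost sure statements they may depend on the field and on the map under consideration. We often use the mass distribution principle \cite{Mat}: if a set carries a nonzero measure $\sigma$ with $\sup_w\sigma(D(w,r))=o(r^\alpha)$ as $r\to 0$, then its $\nu_\alpha$ measure is infinite.

\section{The Gaussian free field}\label{sec:gff}

Let $\kappa\ge0$ be a smooth radial function supported in $D(0,1/2)$ with $\int\kappa^2=1$, and let $\rho=\kappa*\kappa$. Let $Y_j$, $j\in\Z$, be independent smooth centered Gaussian fields on $\C$ with
\[
\E Y_j(z)Y_j(w)=\frac1{2\log^22}\int_{2^{-j-1}}^{2^{-j}}\rho\Bigl(\frac{z-w}r\Bigr)\frac{dr}r .
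\]
Put $X_{k,n}=\sum_{k\le j<n}Y_j$, $X_n=X_{0,n}$ and
\[
\T(v)=\{z\in\C: X_n(z)/n\to v\}.
\]
The law of $X_{k,n}$ is invariant under isometries and under a change of sign, and $X_{k,n}(2^{-k}\,\cdot)$ has the law of $X_{n-k}$. The restrictions of $(Y_j)_{j\ge k}$ to sets at mutual distance at least $2^{-k}$ are independent. The density of $X_m(z)$ is a constant times $m^{-1/2}2^{-x^2/m}$, and $\E2^{2\lambda X_m(z)}=2^{\lambda^2m}$.

\begin{lemma}\label{basic}
Fix $R>0$ and $\lambda\in\mathbf R$. Uniformly in $z$, $t>0$ and $0\le k\le n$,
\begin{align}
\PP\Bigl(\sup_{D(z,R2^{-n})}|\nabla X_{k,n}|>2^nt\Bigr)&\le Ce^{-ct^2},\label{grad}\\
\E\sup_{D(z,R2^{-n})}2^{2\lambda X_{k,n}}&\le C2^{\lambda^2(n-k)}.\label{mom}
\end{align}
Almost surely, on each bounded set and for all $0\le k\le n$,
\begin{equation}\label{unif}
|X_{k,n}|\le C\sqrt{n(n-k)},\qquad|\nabla X_{k,n}|\le C2^n\sqrt n .
\end{equation}
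\end{lemma}

\begin{proof}
The supremum in \eqref{grad} is at most $\sum_{k\le j<n}2^jG_j$, where each $G_j$ is stochastically dominated by $\sup_{D(0,R)}|\nabla Y_0|$. The latter has a Gaussian tail, so \eqref{grad} follows from the triangle inequality for the sub-Gaussian norm.

Weighting $\PP$ by $2^{2\lambda X_{k,n}(z)-\lambda^2(n-k)}$ adds to $X_{k,n}$ the function $2\lambda\log2\cdot\E X_{k,n}(z)X_{k,n}(\cdot)$, whose gradient is $O(2^n)$. Hence under the weighted law the oscillation of $X_{k,n}$ on $D(z,R2^{-n})$ still has a uniform Gaussian tail. This gives \eqref{mom}.

For \eqref{unif}, apply \eqref{grad} and the Gaussian tail of $X_{k,n}(z)$ to the $O(n4^n)$ relevant pairs $(k,z)$ with $z\in\LL_n$, and use the Borel--Cantelli lemma.
\end{proof}

The next statement is of a well-known type; see \cite{CH,Amb}. It also shows that our theorems hold with circle averages in place of disk averages in \eqref{def}.

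\begin{proposition}
There is a coupling of $F$ and $(Y_j)$ under which, almost surely, $T(a;U)=U\cap\T(\sqrt a)$ for all $a\ge0$. The same identity holds for the thick points defined by circle averages.
\end{proposition}

\begin{proof}
We have $\int_0^\infty(\rho(z/r)-\rho(1/r))\,dr/r=\log1/|z|$. Therefore $\frac{\log2}{\sqrt\pi}\sum_{j\in\Z}Y_j$, tested against functions of mean zero, is a whole-plane GFF. Its restriction to $U$ is a zero-boundary GFF plus a harmonic function \cite[Section 2.2]{MS}. The series $\sum_{j<0}(Y_j-Y_j(0))$ converges locally uniformly. So we can arrange that $\frac{\sqrt\pi}{\log2}F$ and $X=\sum_{j\ge0}Y_j$ differ by a continuous function on $U$.

For $2^{-n-1}\le r\le2^{-n}$, let $\Delta_n(z,r)$ be the average of $X$ over $D(z,r)$, or over $\partial D(z,r)$, minus $X_n(z)$. Layer $j$ contributes $O(4^{j-n})$ to its variance if $j<n$, and $O(2^{n-j})$ otherwise. If $d=|z-z'|+|r-r'|\le C2^{-n}$, then
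\[
\E(\Delta_n(z,r)-\Delta_n(z',r'))^2\le C\sum_{j<n}4^jd^2+C\sum_{j\ge n}\min(4^jd^2,2^{n-j})\le C(2^nd)^{2/3}.
\]
By Dudley's bound and Gaussian concentration, the supremum of $|\Delta_n|$ over $r$ and over a square of level $n$ has a uniform Gaussian tail. Thus almost surely $\Delta_n=O(\sqrt n)$ locally uniformly, and the claim follows.
\end{proof}

We work with this coupling from now on. The following lemma controls how much of a measure survives when we prescribe the increments of the field.

\begin{lemma}\label{thin}
Let $\mu$ be a deterministic finite measure, $I$ a nondegenerate interval, $m\ge1$, $p=\PP(X_m(0)\in I)$ and $t,\eta>0$.

\textup{(a)} If $\mu(Q)\le b$ for all squares of level $k$, then with probability at least $1-8e^{-t}$,
\[
\bigl|\mu\{X_{k,k+m}\in I\}-p|\mu|\bigr|\le\eta p|\mu|+tb/(\eta p).
\]

\textup{(b)} Suppose that $\mu(Q)\le b2^{-sim}$ for all squares of level $k+im$, $0\le i<K$. Let
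\[
S=\{z:X_{k+im,k+(i+1)m}(z)\in I\text{ for }0\le i<K\},\qquad R=K2^Ktbp^{-2}\max(p,2^{-sm})^K .
\]
With probability at least $1-8Ke^{-t}$, we have $(p/2)^K|\mu|-R\le\mu(S)\le(2p)^K|\mu|+R$.
\end{lemma}

\begin{proof}
Sort the squares of level $k$ into four classes by the parity of their coordinates. Within a class their contributions are independent, and $\sum_Q\mu(Q)^2\le b|\mu|$. By Hoeffding's inequality, the deviation in (a) is at most $2\sqrt{tb|\mu|}$ with the stated probability. This is at most the right-hand side.

For (b), let $M_i$ be the mass of the points that satisfy the first $i$ conditions. Part (a) with $\eta=1/2$, applied conditionally on the earlier layers, gives $\frac p2M_i-e_i\le M_{i+1}\le2pM_i+e_i$ with $e_i=2tb2^{-sim}/p$. Now iterate, noting that $\sum_{i<K}(2p)^{K-1-i}e_i\le R$.
\end{proof}

\section{The Hausdorff dimension}\label{sec:dim}

Until Section \ref{sec:borel}, the set $E$ is $s$-regular with measure $\mu$. We study maps $x\mapsto x+g(x)$, where $g:\C\to\C$ is $\delta$-Lipschitz. This is enough, by the following \emph{localization}. Given an embedding $\ph$ and $\delta>0$, there are $r_0>0$ and finitely many invertible rational matrices such that, for each $x\in E$, one of them satisfies
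\begin{equation}\label{local}
\ph(x')=Ax'+g(Ax')\qquad\text{for }x'\in D(x,r_0)
\end{equation}
with some $\delta$-Lipschitz $g$. This follows from the continuity of $\nabla\ph$ and Kirszbraun's extension theorem. We can bound $\|A\|$ and $\|A^{-1}\|$ in terms of $\ph$ alone. So the sets $AE$ are $s$-regular with a constant that does not depend on $\delta$. In Propositions \ref{upper} and \ref{tree}, $\delta$ depends on $E$ only through $s$ and $C_E$, and we apply them to all the countably many sets $AE$.

\subsection{The upper bound}

\begin{proposition}\label{upper}
Let $0<|\theta|\le\theta_s$ and $\eps>0$. There is $\delta>0$ such that almost surely, for every $\delta$-Lipschitz $g$ and all large $n$,
\[
\int2^{2\theta X_n(x+g(x))}\mu(dx)\le2^{(\theta^2+4\eps)n}.
\]
\end{proposition}

\begin{proof}
By symmetry we may assume $\theta>0$. Let $p=\sqrt2/\theta\ge1$. The hypothesis on $\theta$ gives
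\begin{equation}\label{theta}
2\sqrt2\,\theta-s\le\theta^2 .
\end{equation}
Let $m<\ell$ be positive integers, to be chosen, and put $\delta=2^{-\ell-1}$. Fix $n$. For a square $Q$ of level $k\le n$ and $y\in\LL_k$, let $\mathcal G(Q,y)$ be the set of $\delta$-Lipschitz $g$ with $|c_Q+g(c_Q)-y|\le2\cdot2^{-k}$. For such $g$, the map $x\mapsto x+g(x)$ sends $Q$ into $D(y,4\cdot2^{-k})$. Define
\[
W(Q,y)=\sup_{g\in\mathcal G(Q,y)}2^{sk}\int_Q2^{2\theta X_{k,n}(x+g(x))}\mu(dx),\qquad V_{j,k}(y)=\sup_{D(y,4\cdot2^{-k})}2^{2\theta X_{j,k}},
\]
and
\[
w_k=\sup_{y\in\LL_k}\ \sup_{\mathcal Q}\ |\mathcal Q|^{-\eps}\Bigl\|\max_{Q\in\mathcal Q}W(Q,y)\Bigr\|_p .
\]
Here $\mathcal Q$ ranges over nonempty finite families of squares of level $k$. We claim that for $k+\ell\le n$,
\begin{equation}\label{rec}
w_k\le C_m2^{(\theta^2+2\eps)\ell}w_{k+\ell}+C2^{(2\sqrt2\theta-s+2\eps)m}w_{k+m},
\end{equation}
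where neither constant depends on $k,n,\ell$, and $C$ does not depend on $m$.

Fix $y$ and $\mathcal Q$. Consider the pairs $\iota=(Q,\tau)$ with $Q\in\mathcal Q$, $\tau\in\LL_{k+\ell}$ and $|c_Q+\tau-y|\le3\cdot2^{-k}$. There are at most $49\cdot4^\ell|\mathcal Q|$ of them. Let $\mathcal G_\iota$ be the set of $\delta$-Lipschitz $g$ with $|g-\tau|\le2\cdot2^{-k-\ell}$ on $Q$. Each $g\in\mathcal G(Q,y)$ belongs to some $\mathcal G_{(Q,\tau)}$: take $\tau$ nearest to $g(c_Q)$. Let $[\tau]$ be a point of $\LL_{k+m}$ nearest to $\tau$. For $Q'\subseteq Q$ of level $k+m$, put $y'=c_{Q'}+[\tau]$ and
\[
\xi(\iota,Q')=\sup_{g\in\mathcal G_\iota}2^{s(k+m)}\int_{Q'}2^{2\theta X_{k+m,n}(x+g(x))}\mu(dx).
\]
Since $\mathcal G_\iota\subseteq\mathcal G(Q',y')$, we have $\xi(\iota,Q')\le W(Q',y')$ and
\begin{equation}\label{split}
\max_{Q\in\mathcal Q}W(Q,y)\le2^{-sm}\max_\iota\sum_{Q'\subseteq Q}V_{k,k+m}(y')\,\xi(\iota,Q').
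\end{equation}
All the points $y'$ lie in $\LL_{k+m}\cap D(y,6\cdot2^{-k})$, a set of size $O(4^m)$.

We first bound the mean of $\xi(\iota,Q')$. At most $C2^{s(\ell-m)}$ squares $Q''\subseteq Q'$ of level $k+\ell$ meet $E$, and $\mathcal G_\iota\subseteq\mathcal G(Q'',c_{Q''}+\tau)$ for each. By \eqref{mom} and the independence of the layers,
\begin{equation}\label{mean}
\E\xi(\iota,Q')\le2^{-s(\ell-m)}\sum_{Q''}\E V_{k+m,k+\ell}(c_{Q''}+\tau)\,\E W(Q'',c_{Q''}+\tau)\le C2^{\theta^2\ell}w_{k+\ell}.
\end{equation}

Next we bound the largest summand in \eqref{split}. In all there are $4^m|\mathcal Q|$ squares $Q'$. Also $\E V_{k,k+m}(y')^p\le C4^m$, because $p\theta=\sqrt2$. Summing $p$th powers over the possible points $y'$ gives
\begin{equation}\label{max}
\Bigl\|\max_{y'}\Bigl(V_{k,k+m}(y')\max_{Q'}W(Q',y')\Bigr)\Bigr\|_p\le C16^{m/p}(4^m|\mathcal Q|)^\eps w_{k+m},
\end{equation}
and $16^{m/p}=2^{2\sqrt2\theta m}$.

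The variable $\xi(\iota,Q')$ depends only on the layers $j\ge k+m$ in $D(y',4\cdot2^{-k-m})$. Sort the squares $Q'$ into $100$ classes by their coordinates modulo $10$. For a fixed $\iota$ and a fixed class, the summands in \eqref{split} are conditionally independent given $X_{k,k+m}$. Apply Lemma \ref{maxineq} conditionally on $X_{k,k+m}$ to these $O(4^\ell|\mathcal Q|)$ sums, and then take $L^p$ norms. Since $\|\max_{y'}V_{k,k+m}(y')\|_p\le C_m$, the bounds \eqref{mean} and \eqref{max} yield \eqref{rec}.

Let $\Lambda=2^{\theta^2+3\eps}$. By \eqref{theta}, we can choose first $m$ and then $\ell$ so that \eqref{rec} implies
\[
w_k\le\tfrac12\Lambda^\ell w_{k+\ell}+\tfrac12\Lambda^mw_{k+m}.
\]
For $n-\ell<k\le n$, we have $W(Q,y)\le C\sup_{D(y,4\cdot2^{-k})}2^{2\theta X_{k,n}}$ for every $Q$, so $w_k\le C_\ell$. Downward induction gives $w_0\le C_\ell\Lambda^n$. By Markov's inequality and the Borel--Cantelli lemma, almost surely $W(Q,y)=o(2^{(\theta^2+4\eps)n})$ for every pair $(Q,y)$ of level $0$. The integral in the statement is bounded by a sum over finitely many such pairs, which do not depend on $n$.
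\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{main}]
By localization, almost surely every embedding satisfies $\int2^{\pm2\theta X_n\circ\ph}\,d\mu\le2^{(\theta^2+o(1))n}$ for all rational $\theta\in(0,\theta_s]$. If $x\in E$ and $|X_n(\ph(x))|\ge vn$, then by \eqref{unif} the disk $D(x,2^{-n})$ contributes at least $2^{(2\theta v-s-o(1))n}$ to one of these two integrals. Hence the set $\{z\in\ph(E):|X_n(z)|\ge vn\}$ meets at most
\begin{equation}\label{count}
2^{(s+\theta^2-2\theta v+o(1))n}
\end{equation}
squares of level $n$. By continuity this holds for all $\theta\in(0,\theta_s]$ and $v>0$.

Take $\theta=\min(v,\theta_s)$. Since $s+\theta_s^2=2\sqrt2\theta_s$, the exponent is $f_s(v^2)$ for $v\le\sqrt2$, and it is negative for $v>\sqrt2$. A point of $\ph(E)$ with $\limsup|X_n|/n>v$ lies in one of the counted squares for infinitely many $n$. Letting $v\uparrow\sqrt a$ gives the upper bound and the emptiness in (ii). As $f_s(v^2)<s$, letting $v\downarrow0$ gives the second claim of (i), which settles the case $a=0$.

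We turn to (iii). Fix $K\ge1$ and a rational $v>0$, and put $d=(s-v^2)_++3v^2/K$. Let $S_{k,n}$ be the set $S$ of Lemma \ref{thin}(b) with $m=\lfloor(n-k)/K\rfloor$ and $I=[vm,\infty)$, so that $p=2^{-(v^2+o(1))m}$. Suppose that a deterministic set $P$ has at most $L2^{s(n-k)}$ points, and at most $L2^{s(n-j)}$ in each square of level $j\in[k,n]$. Apply the lemma to the counting measure on $P$. For $t\ge1$ and $n-k$ large, it gives
\begin{equation}\label{sparse}
\PP\bigl(|P\cap S_{k,n}|>Lt2^{d(n-k)}\bigr)\le8Ke^{-t}.
\end{equation}

Given $a>v^2$ and $\gamma\in(0,1]$, put $\eta=\gamma(\sqrt a-v)/(8K)$. The set $\T(\sqrt a)$ is covered by the sets
\[
\T_q=\{z\in D(0,q):|X_j(z)-\sqrt a\,j|\le\eta j\text{ for all }j\ge q\},\qquad q\ge1 .
\]
By \eqref{unif}, for fixed $q$ and $C$, large $n$ and $n-k\ge\gamma n$,
\begin{equation}\label{near}
\text{every point within }C2^{-n}\text{ of }\T_q\text{ belongs to }S_{k,n}.
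\end{equation}
Indeed, each of the $K$ increments at such a point is at least $\sqrt a\,m-2\eta n-O(\sqrt n)\ge vm$.

Fix a rational $\alpha\in(0,1]$ and an integer $L'$. Let $n=\lfloor(1+\alpha)k\rfloor$ and $\gamma=\alpha/3$. For $Q$ of level $k$, let $P_Q$ consist of the points $c_{Q'}$, where $Q'\subseteq Q$ has level $n$ and meets $E$. There are $2^{O(n)}$ affine $L'$-bi-Lipschitz maps $\psi$ with coefficients in $2^{-n}\Z\cap[-L',L']$. By \eqref{sparse} with $t=n^2$, almost surely
\[
|\psi(P_Q)\cap S_{k,n}|\le Cn^22^{d(n-k)}
\]
for all large $k$, all $Q$ and all such $\psi$.

If $\nabla\ph$ is $\alpha$-H\"older and $L'$ and $k$ are large, then on each $Q$ meeting $E$ the map $\ph$ is within $C2^{-n}$ of some $\psi$. Let $N_k$ be the number of squares of level $k$ that meet $E\cap\ph^{-1}(\T_q)$. By \eqref{near}, $N_n\le Cn^22^{d(n-k)}N_k$ for large $k$. Iterating, we find $N_n\le2^{(d+o(1))n}$ along a sequence, so $E\cap\ph^{-1}(\T_q)$ has dimension at most $d$. Take the union over $q$, and let $K\to\infty$ and $v\uparrow\sqrt a$.
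\end{proof}

\subsection{The lower bound}

Let $n\le N$. A nonempty finite set $P$ is an \emph{$(n,N;v,\beta,\eps)$-cluster} if it is $10\cdot2^{-N}$-separated, each disk of radius $r\ge2^{-N}$ contains at most a fraction $n(2^nr)^\beta$ of its points, and
\begin{equation}\label{speed}
|X_{n,k}(w)-v(k-n)|\le\eps(k-n)+n^{2/3}\qquad\text{for }w\in P,\ n\le k\le N .
\end{equation}

\begin{proposition}\label{tree}
Let $v\ge0$, $0<\beta<s-v^2$ and $\eps>0$. There is $\delta\in(0,1)$ such that almost surely the following holds for all large $n$. For every $N\ge n$, every $x\in E$ and every $\delta$-Lipschitz $g$ with $|g(x)|\le n$, the image of $E\cap D(x,2^{-n})$ under $\mathrm{id}+g$ contains an $(n,N;v,\beta,\eps)$-cluster.
\end{proposition}

\begin{proof}
Fix $K\ge16/\eps$. Let $m$ be large, and put $M=(K+2)m$, $B=\lceil2^{\beta M}\rceil$ and $\delta=2^{-M}$. For $x\in E$ and $k\ge0$, fix a maximal $20\cdot2^{-k-M}$-separated subset $P(x,k)$ of $E\cap D(x,2^{-k-2})$. It has at least $c2^{sM}$ points. Any translate of it has at most $C2^{s(k+M-j)}$ points in a square of level $j\in[k,k+M]$.

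A \emph{state} is a triple $(x,\tau,k)$ with $x\in E$ and $\tau\in\LL_k$; here $\tau$ stands for an approximate value of $g(x)$. A \emph{move} from this state is a point $\tau'\in\LL_{k+M}$ with $|\tau'-\tau|\le3\cdot2^{-k}$. There are at most $49\cdot4^M$ moves. The \emph{children} of a move are the states $(x',\tau',k+M)$ with $x'\in P(x,k)$. A child is \emph{thick} if
\[
|X_{k,k+M}-vM|\le\eps M/2\qquad\text{on }D(x'+\tau',3\cdot2^{-k-M}).
\]

\emph{Step 1: for large $m$, with probability at least $15/16$, every move from a given state has at least $2B$ thick children.} Apply Lemma \ref{thin}(b), starting at level $k+2m$, to the counting measure on $P(x,k)+\tau'$. Take $I=[vm,vm+1]$, $b=C2^{sKm}$ and $t=m^2$. Then $p=2^{-(v^2+o(1))m}$, and the ratio of $R$ to $(p/2)^K|P(x,k)|$ is $O(m^2(p2^{sm})^{-2})=o(1)$. So with probability $1-o(1)$, for every move, at least $2^{(s-v^2-o(1))M}\ge2B$ of the points $x'+\tau'$ satisfy $|X_{k+2m,k+M}-vKm|\le K$.

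By \eqref{mom} with $\lambda=\pm2$ and by \eqref{grad}, with probability $1-o(1)$ we also have
\[
|X_{k,k+2m}|\le4m,\qquad|\nabla X_{k,k+M}|\le2^{k+M}M^{2/3}\qquad\text{on }D(x+\tau,5\cdot2^{-k}).
\]
Since $4m+2vm+K+3M^{2/3}\le8m\le\eps M/2$, the children found above are thick. We now fix $m$ so large that Step 1 holds and $49\cdot4^M2^{-B}\le1/64$.

\emph{Step 2: good and safe states.} Every state is \emph{$0$-good}. A state is \emph{$(i+1)$-good} if each of its moves has at least $B$ children that are thick and $i$-good. These events decrease in $i$, and they depend only on the layers $j\ge k$ in $D(x+\tau,5\cdot2^{-k})$. For the children of one move they are therefore independent of each other and of $X_{k,k+M}$.

Let $q_i$ be the supremum over states of the probability of not being $i$-good. The probability that at least $B$ out of $2B$ given children fail is at most $(4q_i)^B$. Hence
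\[
q_{i+1}\le\tfrac1{16}+49\cdot4^M(4q_i)^B ,
\]
and $q_i\le1/8$ by induction. Call a state \emph{good} if it is $i$-good for all $i$. This has probability at least $7/8$. Since a move has finitely many children, each move from a good state has at least $B$ thick good children.

Call a state \emph{$0$-safe} if it is good, and \emph{$(i+1)$-safe} if each of its moves has at least $B$ children that are $i$-safe. The corresponding failure probabilities satisfy $q_0'\le1/8$ and
\[
q'_{i+1}\le49\cdot4^M(4q_i')^B\le(q_i')^2 .
\]
For $i_n=\lceil2\log_2n\rceil$ this gives $q'_{i_n}\le8^{-n^2}$. Fix $2^{-n-2}$-nets of $E$ of size $O(4^n)$. Almost surely, for large $n$, all states $(x_0,\tau,n)$ with $x_0$ in the $n$th net and $|\tau|\le2n$ are $i_n$-safe.

\emph{Step 3: the cluster.} Given $x$ and $g$, start from the state $(x_0,\tau,n)$, where $x_0$ is a net point nearest to $x$ and $\tau$ is nearest to $g(x_0)$. Suppose that we have reached a state $(y,\tau,k)$ with $|g(y)-\tau|\le2\cdot2^{-k}$. A point $\tau'\in\LL_{k+M}$ nearest to $g(y)$ is a move. Its children satisfy $|g(y')-\tau'|\le2\cdot2^{-k-M}$, by the choice of $\delta$. Keep $B$ of them, as provided by safety in the first $i_n$ generations and by goodness afterwards.

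We obtain a $B$-ary tree in which all states after generation $i_n$ are thick. A ray through $(y,\tau,k)$ converges to a point $y^*\in E\cap D(x,2^{-n})$ with $|y^*-y|\le2^{-k-1}$. So $w=y^*+g(y^*)$ lies in $D(y+\tau,3\cdot2^{-k})$. Use \eqref{unif} for the first $i_n$ generations and for a last incomplete one, and thickness for the others. For all $k\ge n$ we get
\[
|X_{n,k}(w)-v(k-n)|\le\tfrac\eps2(k-n)+C\sqrt{n\log n}+C\sqrt k .
\]
Here $|w|\le Cn$; the proof of \eqref{unif} applies unchanged on disks whose radius grows linearly with the upper level, so $C$ does not depend on $n$, $x$ or $g$. This gives \eqref{speed} for large $n$.

Let $P$ contain one such point $w$ for each state of generation $h=\lfloor(N-n)/M\rfloor$. Two points of $P$ with different ancestors in generation $i\le h$ are at distance at least $19(1-\delta)2^{-n-iM}$. So $P$ is $10\cdot2^{-N}$-separated, and a disk of radius $r\le2^{-n-iM}$ contains at most a fraction $B^{-i}$ of $P$. For $2^{-N}\le r\le2^{-n}$, the largest admissible $i$ gives the bound $2^{\beta M}(2^nr)^\beta\le n(2^nr)^\beta$. For larger $r$ there is nothing to prove.
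\end{proof}

The next lemma joins clusters with different parameters. The field is fixed in it and satisfies \eqref{unif}; probabilities refer to auxiliary randomness. Let $n_1<n_2<\cdots$ be positive integers with $m_j=n_{j+1}-n_j\ge n_j^{3/4}$. For a sequence $u=(u_j)$, write $\langle u\rangle_k=\sum_ju_j\min(m_j,(k-n_j)_+)$.

\begin{lemma}\label{glue}
Let $v_j,\beta_j\in[0,2]$ and $\eps_j\to0$. Let $z_1,z_2,\ldots$ be random points, each taking finitely many values, such that:
\begin{enumerate}
\item[(a)] $|z_{j+1}-z_j|\le2^{1-n_j}$;
\item[(b)] $|X_{n_j,k}(z_{j+1})-v_j(k-n_j)|\le\eps_j\min(k,m_j)$ for $n_j\le k\le n_{j+1}$;
\item[(c)] given $z_1,\ldots,z_j$, each disk of radius $r\ge2^{-n_{j+1}}$ contains $z_{j+1}$ with probability at most $n_j^2(2^{n_j}r)^{\beta_j}$.
\end{enumerate}
Then $z=\lim z_j$ satisfies $X_k(z)=\langle v\rangle_k+o(k)$. Its law $\sigma$ satisfies $\sigma(D(w,2^{-k}))\le2^{-\langle\beta\rangle_k+O(\sqrt k)}$, uniformly in $w$.
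\end{lemma}

\begin{proof}
Let $n_j\le k<n_{j+1}$, so that $j=O(k^{1/4})$. For $i\le j$ put $k_i=\min(k,n_{i+1})$. By (a), $|z-z_{i+1}|\le4\cdot2^{-k_i}$. By \eqref{unif},
\[
X_k(z)=\sum_{i\le j}X_{n_i,k_i}(z_{i+1})+O(j\sqrt k).
\]
By (b), the sum differs from $\langle v\rangle_k$ by at most $\sum_{i<j}\eps_im_i+\eps_jk=o(k)$. If $z\in D(w,2^{-k})$, then $z_{i+1}\in D(w,5\cdot2^{-k_i})$ for all $i\le j$. By (c), this has probability at most $(25k^2)^j2^{-\langle\beta\rangle_k}$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{main}]
Work on the event that Proposition \ref{tree} holds for all rational parameters and all the sets $AE$. Let $\ph$ be an embedding and $0<a\le s$. Choose rationals $v_j\in[0,\sqrt a)$ with $v_j\to\sqrt a$, and decreasing rationals $\beta_j\in(s-a,s-v_j^2)$.

By \eqref{local}, we can choose $n_j$ growing so fast that for each $z\in\ph(E)$ and $N\ge n_j$, the set $\ph(E)\cap D(z,2^{1-n_j})$ contains an $(n_j,N;v_j,\beta_j,1/j)$-cluster. We also require $n_{j+1}\ge2n_j$ and $n_j\ge(\beta_j-s+a)^{-4}$. Fix $z_1\in\ph(E)$, and let $z_{j+1}$ be uniform on such a cluster for $z=z_j$ and $N=n_{j+1}$.

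Lemma \ref{glue} applies with $\eps_j=1/j+n_j^{-1/12}$. So $\sigma$ is carried by $\ph(E)\cap\T(\sqrt a)$. For $n_j\le k<n_{j+1}$,
\[
\langle\beta\rangle_k\ge\beta_j(k-n_1)\ge(s-a)k+k^{3/4}-2n_1 .
\]
Thus $\sup_w\sigma(D(w,r))=o(r^{s-a})$. This proves the first claim of (i), and with it the lower bounds in (ii) and (iii).
\end{proof}

\subsection{Arbitrary sets}\label{sec:borel}

\begin{proof}[Proof of Theorem \ref{borel}]
The domain of an embedding is a union of closed rational squares on each of which it is bi-Lipschitz. So we may fix such a square $H$ and an integer $L$, and assume that $E\subseteq H$. It suffices to prove the statements for $\T(\sqrt a)$ and for all $\ph$ in the class $\Psi$ of smooth $L$-bi-Lipschitz maps $H\to\C$. Let $(\psi_l)$ and $l(n)=l(n,\ph)$ be as in Lemma \ref{net}.

\emph{The upper bound.} We may assume $a>0$. Fix $s'>s$, and take the sets $P_n$ of Lemma \ref{cover}. Apply \eqref{sparse} to $\psi_l(P_n)$, with $s'$ in place of $s$, $k=0$ and $t=n+2\log l$. The failure probabilities are summable over $(n,l)$. So almost surely, for every $\ph\in\Psi$,
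\[
|\psi_{l(n)}(P_n)\cap S_{0,n}|\le2^{(d+o(1))n},\qquad d=(s'-v^2)_++3v^2/K .
\]
By \eqref{near}, each point of $\ph(E)\cap\T_q$ is within $C2^{-n}$ of this set for infinitely many $n$. Hence $\dim_H(\ph(E)\cap\T(\sqrt a))\le d$. Let $K\to\infty$, $v\uparrow\sqrt a$ and $s'\downarrow s$ through rational values.

\emph{The lower bound.} Suppose that $s>0$ is any number with $\nu_s(E)>0$. We show that almost surely, for all $\ph\in\Psi$, the set $\ph(E)\cap\T(\sqrt a)$ has infinite $\nu_{s-a}$ measure for $0<a\le s$, and dimension at least $s$ for $a=0$. This suffices, since it applies to every positive rational $s<\dim_HE$. By Frostman's lemma \cite{Mat}, a compact subset of $E$ carries a probability measure $\mu$ with $\mu(D(x,r))\le Cr^s$.

Let $n_j=j^4$ and $m_j=n_{j+1}-n_j$. A \emph{history} is a sequence $(l_j,v_j)_{i_0\le j\le i}$ with $i_0\ge1$, integers $l_j\ge1$, and $v_j\in j^{-1}\Z\cap[0,2]$. Put $I_j=[v_jm_j,v_jm_j+1]$ and
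\[
p_j=\PP(X_{m_j}(0)\in I_j)\ge cm_j^{-1/2}2^{-v_j^2m_j}.
\]
Define $\mu_{i_0}=\mu$ and
\[
\mu_{j+1}(dx)=p_j^{-1}\mathbf 1\{X_{n_j,n_{j+1}}(\psi_{l_j}(x))\in I_j\}\,\mu_j(dx).
\]
Both $\mu_i$ and its image under $\psi_{l_i}$ give mass at most $b_i=C2^{-sn_i}\prod_{i_0\le j<i}p_j^{-1}$ to squares of level $n_i$.

Let $Q$ be either $\C$ or a square that meets $H$ and has level between $0$ and $n_i$. Apply Lemma \ref{thin}(a), conditionally on the layers $j<n_i$, to the image of $\mu_i|_Q$ under $\psi_{l_i}$. Take $\eta=i^{-2}$ and $t=t_i=n_i^2+2\sum_{j\le i}\log l_j$. This gives
\begin{equation}\label{step}
|\mu_{i+1}(Q)-\mu_i(Q)|\le i^{-2}\mu_i(Q)+e_i,\qquad e_i=i^2t_ib_ip_i^{-2}.
\end{equation}
The probability that \eqref{step} fails for some $Q$ and some history ending at $i$ is at most
\[
C4^{n_i}\,i\,(2i+1)^i(\pi^2/6)^ie^{-n_i^2}.
\]
This is summable. So almost surely \eqref{step} holds for all $Q$ and all histories, once $i$ is large.

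Given $\ph$ and $0<a\le s$, take $l_j=l(n_{j+1})$. Then $t_i\le2^{o(n_i)}$, and so
\[
e_i\le2^{-(s-\max_{j\le i}v_j^2-o(1))n_i},
\]
uniformly in $i_0$ and $(v_j)$. Since $m_i=o(n_i)$, there is a sequence $\eta_j\downarrow0$ such that
\[
e_i\le i^{-2}2^{-(s-a)n_{i+1}}\qquad\text{whenever }v_j^2\le a-\eta_j\text{ for }i_0\le j\le i .
\]
Take $i_0$ large, and choose $v_j\to\sqrt a$ subject to this constraint. By \eqref{step}, $|\mu_i|\in[1/2,2]$ for all $i\ge i_0$. Let $\sigma$ be a subsequential weak limit of $(\mu_i)$. For $i\ge i_0$ and $2^{-n_{i+1}}<r\le2^{-n_i}$, iterating \eqref{step} gives
\[
\sigma(D(x,r))\le C\Bigl(b_i+\sum_{j\ge i}e_j\Bigr)\le Ci^{-1}r^{s-a}.
\]
The conditions defining $\mu_j$ are closed, so every $x$ in the support of $\sigma$ satisfies all of them. By \eqref{unif}, $X_{n_j,n_{j+1}}(\ph(x))=v_jm_j+O(j^2)$ for such $x$, and $X_{n_j,k}(\ph(x))=o(n_j)$ for $n_j\le k\le n_{j+1}$. Hence $\ph(x)\in\T(\sqrt a)$, and the mass distribution principle applies.

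For $a=0$ take all $v_j=0$. The same argument gives $\sigma(D(x,r))\le r^{s-o(1)}$.
\end{proof}

\section{Exceptional curves}\label{sec:exc}

\subsection{Preliminary estimates}

The two lemmas of this subsection are needed for the two parts of Theorem \ref{rough}. Put
\[
u_M(z)=2^{-M}\sup_{D(z,5\cdot2^{-M})}2^{2X_M},\qquad Z_M(f,I)=\int_Iu_M(x,f(x))\,dx,
\]
where $f$ is continuous and piecewise linear, and $I$ is a finite union of compact intervals. By \eqref{mom}, $\E u_M(z)\le C_0$ for a constant $C_0\ge1$.

\begin{lemma}\label{min}
If the graphs of $f|_I$ and $\tilde f|_{\tilde I}$ have finitely many common points, then $\E\min(Z_M(f,I),Z_M(\tilde f,\tilde I))\to0$ as $M\to\infty$.
\end{lemma}

\begin{proof}
Kahane proved that the multiplicative chaos on an interval with kernel $\gamma^2\log_+\frac1{|x-y|}+O(1)$ vanishes if $\gamma^2\ge2$ \cite{Kah}, \cite[Section 2]{RV}. The field $2\log2\sum_{j\ge0}Y_j$ has $\gamma^2=2$. So the integral of $2^{2X_M-M}$ over a fixed segment tends to $0$ almost surely. By the weighting argument in Lemma \ref{basic},
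\[
\E\bigl[u_M(z);\,u_M(z)>t2^{2X_M(z)-M}\bigr]\to0\qquad\text{as }t\to\infty,
\]
uniformly in $M$. Therefore $Z_M(f,I)\to0$ in probability. As it is bounded in $L^1$, also $\E Z_M(f,I)^{1/2}\to0$.

Remove from $I$ and $\tilde I$ open intervals of total length $\eta$ around the abscissas of the common points. This changes the expectation in the statement by at most $2C_0\eta$. The remaining graphs are at distance at least $2^{1-k}$ for some $k$. Their minimum is at most $G\sqrt{Z\tilde Z}$. Here $G$ is the supremum of $2^{2X_k}$ over a fixed bounded set, and $Z,\tilde Z$ are the two integrals with $X_{k,M}$ in place of $X_M$. For large $M$, these three variables are independent. By scaling and the first paragraph, $\E\sqrt Z$ and $\E\sqrt{\tilde Z}$ tend to $0$. Finally let $\eta\to0$.
\end{proof}

The second lemma combines a crossing estimate with Gaussian concentration, as is common in Liouville first passage percolation; see \cite{DDDF}.

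\begin{lemma}\label{circuit}
Fix $\gamma\in(0,1)$ and let $N=\lfloor(1+\gamma)n\rfloor$. Almost surely, for all large $n$, every square $Q$ of level $n$ meeting $U$ is strictly enclosed by a simple circuit of the lattice $\LL_N$ that stays within $2^{1-n}$ of $Q$ and on which $X_{n,N}<n^{2/3}$.
\end{lemma}

\begin{proof}
For $d\ge1$, declare an edge of $\LL_d$ open if $X_d\le0$ at its midpoint. This percolation is invariant under the symmetries of the lattice. It is positively associated, because the covariances are nonnegative \cite{Pitt}. An edge and its dual have the same midpoint, so the model is self-dual. Hence squares are crossed with probability at least $1/2$.

K\"ohler-Schindler and Tassion \cite[Theorem 1]{KST} proved that in every invariant, positively associated bond percolation on $\Z^2$, the probability of crossing a rectangle the long way is at least $\psi$ of the probability of crossing it the short way. Here $\psi$ is an increasing homeomorphism of $[0,1]$ that depends only on the aspect ratio. So $[-3,3]\times[-1,1]$ has an open lengthwise crossing with probability at least $c$, uniformly in $d$.

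Let $G$ be the minimum, over lengthwise lattice crossings of this rectangle, of the largest value of $X_d$ at a midpoint. It is a $1$-Lipschitz function of $X_d$ in the supremum norm, so $\PP(|G-\E G|>u)\le2e^{-u^2/2d}$. Since $\PP(G\le0)\ge c$, we have $\E G\le C\sqrt d$. Thus $\PP(G>n^{3/5})\le e^{-cn^{1/5}}$ for $d\le n$ and large $n$.

Let $k=n+\lceil2\log_2n\rceil$, and measure lengths in units of $2^{-k}$. Call a $6\times2$ or $2\times6$ rectangle with corners in $\LL_k$ \emph{passable} if it has a lengthwise $\LL_N$-crossing with $X_{k,N}\le n^{3/5}$ at all midpoints. For $1\le i\le n^2/30$, let $A_i$ be the annulus of points whose $\ell^\infty$-distance to $Q$ is between $20i$ and $20i+2$ units. It meets $O(n^2)$ rectangles. With probability at least $1/2$ they are all passable, and then their crossings contain a circuit in $A_i$ around $Q$.

These events are independent for different $i$, so they all fail with probability at most $2^{-cn^2}$. This is summable over $Q$ and $n$. On the circuit, \eqref{unif} gives $X_{n,N}\le n^{3/5}+C\sqrt{n\log n}<n^{2/3}$.
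\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

Write $\theta=\theta_s$ and $\beta=s-\theta^2=2\theta(\sqrt2-\theta)>0$. Apply Proposition \ref{tree} to $E$ with constant maps $g$, and to a square containing $U$ with $g=0$ and $v$ close to $\sqrt2$. By a diagonal argument, almost surely there is $\eps(n)\to0$ such that the following hold for all large $n$ and all $N\ge n$.
\begin{enumerate}
\item[(B)] For $x\in E$ and $|\tau|\le1$, the set $(E\cap D(x,2^{-n}))+\tau$ contains an $(n,N;\theta,\beta-\eps(n),\eps(n))$-cluster.
\item[(S)] For $y\in U$, some $w\in D(y,2^{-n})$ satisfies \eqref{speed} with $v=\sqrt2$ and $\eps=\eps(n)$.
\end{enumerate}

Take $n_1$ large and define
\[
h_j=\lceil\log_2(n_j^2/\omega(2^{-n_j}))\rceil,\qquad m_j=\lceil n_j^{3/4}h_j^{1/4}\rceil,\qquad n_{j+1}=n_j+m_j .
\]
The hypothesis on $\omega$ gives $h_j=o(n_j)$. Hence $m_j=o(n_j)$ and $\sqrt{n_jh_j}=o(m_j)$. By regularity, there is an integer $c_1$ such that for every $x\in E$ and $n\ge0$, some $x'\in E$ satisfies
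\begin{equation}\label{twin}
10\cdot2^{-n-c_1}\le|x-x'|\le2^{-n-1}.
\end{equation}
Fix a smooth $\chi:\C\to[0,1]$ that equals $1$ on $D(0,1)$ and vanishes outside $D(0,2)$.

We construct $10\cdot2^{-n_j}$-separated sets $P_j\subseteq E$, and smooth maps $\ph_j$ that are translations on each disk $D(x,2^{-n_j})$, $x\in P_j$. Let $P_1$ be a single point and $\ph_1=\mathrm{id}$. Given $P_j$ and $\ph_j$, put $n'=n_j+c_1$ and $N=n_{j+1}$. For each $x\in P_j$ do two things.

\emph{Branch.} Take $x'$ as in \eqref{twin} with $n=n_j$. Apply (B) at $x'$ and level $n'$, with $\tau=\ph_j(x)-x$. The points of $E$ whose translates form the cluster are the \emph{branching children} of $x$.

\emph{Steer.} Apply (S) at $y=\ph_j(x)$ and level $n_j+h_j$ to get a point $w$. Add the function $(w-y)\chi(2^{n'}(\cdot-x))$ to $\ph_j$, so that $x$ is now sent to $w$. The point $x$ itself is the \emph{steered child} of $x$.

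Let $\ph_{j+1}$ be the resulting map and $P_{j+1}$ the set of all children. The added functions have disjoint supports, and by \eqref{twin} they vanish within distance $2^{-n'}$ of the branching children. So the inductive requirements hold again.

The first derivatives of $\ph_{j+1}-\ph_j$ are $O(2^{-h_j})$ and its second derivatives are $O(2^{n_j-h_j})$. By the concavity of $\omega$, the modulus of continuity of its gradient at distance $r$ is at most
\[
Cn_j^{-2}\omega(2^{-n_j})\min(1,2^{n_j}r)\le Cn_j^{-2}\omega(r).
\]
If $n_1$ is large, all the $\ph_j$ are $C^1$-close to the identity and map $E$ into a fixed compact subset of $U$. They converge to a diffeomorphism $\ph$ of $\C$ whose gradient has modulus $\omega$. Its restriction to $\ph^{-1}(U)$ is an embedding.

Fix $\lambda\in[0,1]$. Since $m_j=o(n_j)$, there is a set $J$ of indices with $\sum_{j\in J,\,j<i}m_j=(\lambda+o(1))n_i$. Start from $x_1\in P_1$. Let $x_{j+1}$ be the steered child of $x_j$ if $j\in J$, and a uniformly chosen branching child otherwise. The points $z_j=\ph_j(x_j)$ satisfy the hypotheses of Lemma \ref{glue} with
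\[
(v_j,\beta_j)=(\sqrt2,0)\ \text{ for }j\in J,\qquad(v_j,\beta_j)=(\theta,\beta-o(1))\ \text{ for }j\notin J .
\]
For (b), note that the first $h_j$ or $c_1$ layers of step $j$ contribute $O(\sqrt{n_jh_j})=o(m_j)$, by \eqref{unif}. The limit of $(z_j)$ is $\ph(\lim x_j)$. It lies in $\ph(E)\cap\T(v)$, where $v=\lambda\sqrt2+(1-\lambda)\theta$. This set is therefore nonempty, and its dimension is at least
\[
(1-\lambda)\beta=2\theta(\sqrt2-v)=f_s(v^2).
\]
This covers $\theta^2\le a\le2$. The reverse inequality and the range $a<\theta^2$ follow from Theorem \ref{main}. \qed

\subsection{Proof of Theorem \ref{rough}}

\begin{proof}[Proof of \textup{(i)}]
We bend a horizontal segment away from its heaviest parts. Each bend uses up some of the allowed slope, so we also return slope to the places where the field is largest.

Let $J\ge8C_0$ be a power of two, and cut $[0,1]$ into equal closed intervals $I_1,\ldots,I_J$. By Lemma \ref{min}, there is $M_1\ge\log_2J$ with
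\[
\sum_{i<j}\E\min(Z_{M_1}(0,I_i),Z_{M_1}(0,I_j))\le1/8 .
\]
We may decrease $\delta$ so that $\delta\le2^{-M_1}$. Let $f(x)=\frac\delta2\min(x,1-x)$. By Lemma \ref{min}, there is $M_2\ge M_1$ with
\[
\E\min(Z_{M_2}(f,[0,1]),Z_{M_2}(-f,[0,1]))\le1/(2J).
\]
For a segment $S$ of slope $\sigma\in(-\delta,\delta)$, put $\Phi(S)=1$ if $\sigma=0$, and $\Phi(S)=J\delta/(2(\delta-|\sigma|))$ otherwise. Note that $\Phi\ge1$.

Start with a horizontal segment of width $2^{-n_0}$ whose closed $2^{-n_0}$-neighborhood lies in $U$, and give it weight $w=1$. A segment $S$ of width $2^{-n}$ is replaced by a polygonal graph with the same endpoints, using only the layers $j\ge n$. To describe the rule, translate and rescale so that $n=0$ and $S$ starts at the origin.

\emph{Case $\sigma=0$.} Put $M=M_2$. Replace $S$ by the graph of $f^*\in\{f,-f\}$, choosing the one with the smaller $Z_M$. Both of its pieces have $\Phi=J$.

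\emph{Case $\sigma\ne0$.} Put $M=M_1$ and $f^*=0$. Assume $\sigma>0$, the other sign being symmetric, and let $d=\delta-\sigma$. Choose $i$ to maximize $Z_M(0,I_i)$. Give the new graph slope $\delta-d_1$ over $I_i$ and slope $\delta-d_2$ elsewhere, where
\[
d_1=\min(\delta,Jd/2),\qquad d_2=(Jd-d_1)/(J-1)\in[d/2,d].
\]
This preserves the endpoints. It multiplies $\Phi$ by at most $2/J$ over $I_i$, and by at most $2$ elsewhere.

In both cases, cut the new graph into $2^M$ segments of width $2^{-M}$, the children of $S$. All the graphs are $\delta$-Lipschitz and endpoints never move, so they converge to a $\delta$-Lipschitz graph $\Gamma\subseteq U$. Let $S'$ be a child, lying over the interval $I'$. The part of $\Gamma$ over $I'$ lies in the rectangle $R'$ of points over $I'$ whose height is within $\delta2^{-M}$ of that of the left endpoint of $S'$. For each $x\in I'$ we have $R'\subseteq D((x,f^*(x)),5\cdot2^{-M})$; in the second case this uses $\delta\le2^{-M_1}$. Define
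\[
w(S')=w(S)\,4^{-M}\sup_{R'}2^{2X_M},\qquad\text{so that}\quad w(S')\le w(S)Z_M(f^*,I').
\]
A segment of width $2^{-n}$, its generation and its weight are determined by the layers $j<n$. Given these layers, the expectation of $\sum_{S'}w(S')\Phi(S')$ is at most $\frac12w(S)\Phi(S)$. Indeed, the factor is at most $J\cdot\frac1{2J}$ in the first case, and at most $\frac2JC_0+2\cdot\frac18$ in the second.

It follows that the total weight of generation $i$ has mean at most $2^{-i}$. Almost surely, for large $i$, all its weights are at most $2^{-i/2}$. Suppose that $z\in\Gamma$ lies over the same interval as a segment of generation $i$ and width $2^{-n}$. Then $i\ge(n-n_0)/M_2$ and
\[
2X_{n_0,n}(z)-2(n-n_0)\le-i/2 .
\]
So $\liminf X_n(z)/n\le1-1/(4M_2)$ for every $z\in\Gamma$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
For rational $v\in(0,1/3]$, put $\gamma=v^2/2$ and $N=\lfloor(1+\gamma)n\rfloor$, and consider the open set
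\[
O(v,n)=\{X_n<vn\}\cup\{X_{n,N}<n^{2/3}\}.
\]
If $\sqrt a>v$, then each point of $\T(\sqrt a)$ lies outside $O(v,n)$ for all large $n$.

Let $\Gamma\subseteq U$ be any polygonal path from $z$ to $w$. We claim that for large $n$ there is a polygonal path $\Gamma'\subseteq O(v,n)$ from $z$ to $w$ that lies within $C2^{-n}$ of $\Gamma$ and whose length exceeds that of $\Gamma$ by at most $o(1)$.

Since $v<\theta_1$, the bound \eqref{count} shows that $\Gamma\cap\{X_n\ge vn\}$ meets at most $2^{(1-v^2+o(1))n}$ squares of level $n$. Surround each of them by a circuit from Lemma \ref{circuit}. Each circuit has length at most $C4^{N-n}2^{-N}\le C2^{-(1-\gamma)n}$, so their total length is $o(1)$. As $z$ and $w$ are $0$-thick, \eqref{unif} shows that they lie outside all the circuits when $n$ is large.

Treat the circuits one at a time. If the current path meets the closed region bounded by a circuit, replace its part between the first and last visits by an arc of that circuit. The final path $\Gamma'$ consists of arcs of the circuits and of parts of $\Gamma$ outside all their interiors. This proves the claim.

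Let $(v_j)$ take each of the values $1/3,1/4,\ldots$ infinitely often, and start from $\Gamma_0=[z,w]$. By the claim, we can choose inductively integers $n_j\ge j$, polygonal paths $\Gamma_j$ from $z$ to $w$ of length less than $|z-w|+\eta$, and decreasing compact sets $K_j\subseteq U\cap O(v_j,n_j)$ with $\Gamma_j$ in the interior of $K_j$. By the Arzel\`a--Ascoli theorem, a subsequence of $(\Gamma_j)$ converges to a curve from $z$ to $w$ of length at most $|z-w|+\eta$. This curve lies in every $O(v_j,n_j)$, so it misses $\T(\sqrt a)$ for every $a>0$.
\end{proof}

\appendix

\section{A maximal inequality}

The following is a variant of the inequalities of Rosenthal and Hoffmann-J\o rgensen.

\begin{lemma}\label{maxineq}
Let $p\ge1$ and $\eps>0$. For $1\le\iota\le N$, let $S_\iota=\sum_i\xi_{\iota,i}$ be a finite sum of independent nonnegative variables with $\E S_\iota\le h$. No independence is assumed between different sums. Then, with $\xi^*=\max_{\iota,i}\xi_{\iota,i}$,
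\[
\bigl\|\max_\iota S_\iota\bigr\|_p\le C_{p,\eps}\bigl(N^\eps h+\|\xi^*\|_p\bigr).
\]
\end{lemma}

\begin{proof}
We may assume $h>0$. Let $u\ge u_0=N^\eps h$, $S_\iota'=\sum_i\xi_{\iota,i}\mathbf1\{\xi_{\iota,i}\le u\}$ and $e^\lambda=u/h$. By convexity and independence,
\[
\E e^{\lambda S'_\iota/u}\le\exp((e^\lambda-1)h/u)\le e .
\]
With $J=p+1+1/\eps$, it follows that
\[
\PP\bigl(\max_\iota S_\iota>Ju\bigr)\le\PP(\xi^*>u)+eN(h/u)^J\le\PP(\xi^*>u)+e(u_0/u)^{p+1}.
\]
Integrate this against $pu^{p-1}\,du$ over $u\ge u_0$.
\end{proof}

\section{Approximation and covering}

\begin{lemma}\label{net}
Let $\Psi$ be a nonempty family of smooth maps from a closed square to $\C$. There is a sequence $(\psi_l)_{l\ge1}$ in $\Psi$ such that for each $\ph\in\Psi$ there are indices $l(n)$ with $\|\ph-\psi_{l(n)}\|_\infty\le2^{-n}$ and $\log l(n)\le2^{o(n)}$.
\end{lemma}

\begin{proof}
Let $q,R,n$ be positive integers. By the Kolmogorov--Tikhomirov entropy bound \cite{KoT}, the set $\{\ph\in\Psi:\|\ph\|_{C^q}\le R\}$ contains a $2^{-n}$-net of size at most $\exp(C_{q,R}2^{2n/q})$. Index the $i$th element of this net by the image of $(q,R,n,i)$ under an injection $\mathbf N^4\to\mathbf N$ of polynomial growth. Fill the unused indices arbitrarily. The least admissible $l(n)$ then satisfies $\log l(n)=O(2^{2n/q})$ for every $q$.
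\end{proof}

The last lemma is a form of a covering lemma of Katz and Tao \cite{KT}.

\begin{lemma}\label{cover}
Let $E$ be bounded and $s'>\dim_HE$. There are sets $P_n\subseteq E$, with at most $n2^{s'(n-j)}$ points in each square of level $j\le n$, such that every $x\in E$ is within $2^{1-n}$ of $P_n$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Write $\ell(Q)$ for the side length of $Q$. For each $i\ge1$, cover $E$ by a family $\mathcal C_i$ of dyadic squares with $\sum\ell(Q)^{s'}<2^{-is'}$. Let $\mathcal R_i$ consist of the maximal dyadic squares $R$ such that
\[
\sum_{Q\in\mathcal C_i,\ Q\subseteq R}\ell(Q)^{s'}\ge\ell(R)^{s'}.
\]
These squares are disjoint, cover $E$, and have levels greater than $i$. By maximality, a square of level $j\le n$ contains at most $2^{s'(n-j)}$ members of $\mathcal R_i$ of level $n$. Let $P_n$ contain one point of $E$ from each square of level $n$ in $\bigcup_{i<n}\mathcal R_i$ that meets $E$.
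\end{proof}

\end{document}
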